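\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sys}{sys}

\title[Metrics with minimal linear subspaces]{Metrics with minimal linear subspaces on the quaternionic and octonionic projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hermitian metrics on $\HP^n$ and on the Cayley plane for which all projective subspaces of a given dimension are minimal. For the hyperplanes of $\HP^n$ these metrics are parametrized by an open convex cone of $4$-forms, and most of them are not symmetric when $n\geq 3$. In all the other cases only the symmetric metrics occur.
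\end{abstract}

\maketitle

\section{Introduction}

Metrics which make every member of a large family of submanifolds minimal have received much attention since Ambrozio, Marques and Neves introduced Zoll families of minimal hypersurfaces \cite{AMN}. See for instance \cite{Am}, \cite{Gu}, \cite{Ju}, \cite{JM} and \cite{Wh}. The basic inverse problem is to fix the family and to find all such metrics.

For the linear subspaces of real projective space this problem has a long history. By Beltrami's theorem, a metric whose geodesics are the lines has constant curvature. The metrics with minimal hyperplanes form a larger, finite dimensional family. They were studied locally by Bekkar \cite{Bek} and Hangan \cite{Ha}, and in \cite{AMN} they are parametrized by the algebraic curvature tensors of positive sectional curvature. On $\mathbb{CP}^n$ the answer is quite different. Junior \cite{Ju} showed that the Hermitian metrics with minimal complex hyperplanes are the balanced ones, which form an infinite dimensional family.

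Ambrozio \cite[Appendix B]{Am} proposes the same problem for all the projective spaces of rank one. As far as we know, for $\HP^n$ and for the Cayley plane $\OP$ there was no classification, and no example apart from the symmetric metrics. In this paper we solve the problem on these spaces, for subspaces of every dimension, in the class of Hermitian metrics. Denoting the symmetric metric by $g_0$, we call a metric \emph{Hermitian} if its restriction to each projective line is conformal to that of $g_0$. On $\mathbb{CP}^n$ and $\HP^n$ this is the usual notion. We do not classify the non-Hermitian solutions, see Remark \ref{nonhermitian}.

In section \ref{S.nonexistence} we prove (Theorem \ref{lines}) that a Hermitian metric on $\HP^n$ with minimal $k$-dimensional subspaces is symmetric, provided that $k=1$ or $k\leq n-2$.

This leaves the hyperplanes of $\HP^n$ for $n\geq 3$. In section \ref{S.examples} we attach an explicit metric with minimal hyperplanes to each element of an open convex cone of $4$-forms on $\C^{2n+2}$. In section \ref{S.uniqueness} we show (Theorem \ref{main}) that there are no others, and we decide when two of them are isometric. Up to homothety they depend on at least $\binom{2n+2}{4}-4(n+1)^2$ parameters, a number which is positive for $n\geq 3$. We also show that their hyperplanes minimize volume in their homology class.

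In section \ref{S.cayley} we prove (Theorem \ref{cayley}) that a Hermitian metric on $\OP$ with minimal lines is symmetric.

In section \ref{S.application} the new metrics are used to show (Theorem \ref{systole}) that for $n\geq 3$ the symmetric metric of $\HP^n$ is not a local maximum of the systolic ratio in codimension four.

In each case the equations become linear once the metric, or its inverse, is multiplied by a suitable power of the volume density. This device comes from real projective geometry, see \cite{AMN} for hyperplanes and \cite{EM} for geodesics. All metrics are smooth, and we always assume $n\geq 2$ and $1\leq k\leq n-1$.

\section{Non-existence of new metrics on $\HP^n$ for $k=1$ and $k\leq n-2$}\label{S.nonexistence}

We regard $\Hq^{n+1}$ as a right vector space, and we work in the affine chart $x\mapsto[1:x]$, $x\in V:=\Hq^n$. The projective subspaces which meet the chart appear in it as the affine quaternionic subspaces. The maps $x\mapsto Ax+b$, with $A\in\GL(n,\Hq)$, extend to projective transformations.

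Set $D=1+|x|^2$. At the point $x$, the metric $g_0$ is $D^{-2}$ times the Euclidean metric on $x\Hq$ and $D^{-1}$ times the Euclidean metric on the orthogonal complement. Thus
\begin{equation}\label{vol0}
\vol_{g_0}=D^{-2n-2}\,dx .
\end{equation}
A metric $g$ is Hermitian if and only if $g(vq,vq)=g(v,v)$ for every vector $v$ and every unit quaternion $q$. We write $\vol_g=m\,dx$.

Let $E$ be $\Hq^n$ seen as a complex vector space of dimension $2n$, with $i$ acting on the right. Right multiplication by $j$ is an antilinear map $J$ such that $J^2=-1$. The map $v\mapsto(v,Jv)$ identifies the complexification of the real vector space $V$ with $E\oplus E=E\otimes\C^2$. The unit quaternions act through the standard representation of $\mathrm{SU}(2)$ on $\C^2$. A quaternionic subspace is a $J$-invariant complex subspace $F\subset E$, and its complexification is $F\otimes\C^2$.

An $\mathrm{SU}(2)$-invariant symmetric form on $E\otimes \C^2$ is the product of an alternating form on $E$ with the area form of $\C^2$. Hence a Hermitian metric is given by
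\begin{equation}\label{omega}
g(v,v)=\omega(v,Jv),\qquad
g\big((a,a'),(b,b')\big)=\tfrac12\big(\omega(a,b')+\omega(b,a')\big),
\end{equation}
for a unique function $\omega$ with values in $\Lambda^2E^*$. This function is \emph{real}, in the sense that $\omega(Ja,Jb)=\overline{\omega(a,b)}$, and it is nondegenerate on each quaternionic subspace.

A \emph{symplectic family} is a family $(e_r,f_r)$ in $E$ such that $\omega(e_r,f_s)=\delta_{rs}$ and $\omega(e_r,e_s)=\omega(f_r,f_s)=0$. For $T\in E^*\otimes\Lambda^2E^*$ we set
\[
T^c(a,b,c)=T(a;b,c)+T(b;c,a)+T(c;a,b),\qquad
\tr T(a)=\sum_{r=1}^nT(a;e_r,f_r),
\]
where $(e_r,f_r)$ is any symplectic basis. The form $T^c$ is alternating. For $\theta\in E^*$ we have $(\theta\otimes\omega)^c=\theta\wedge\omega$ and
\begin{equation}\label{traces}
\tr(\theta\otimes\omega)=n\theta,\qquad \tr(\theta\wedge\omega)=(n-1)\theta .
\end{equation}
Given a point of the chart and $h\in\C^2$, we define
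\[
T(a;b,c)=(\partial_{a\otimes h}\,\omega)(b,c),\qquad S=T+T^c,\qquad
\lambda(a)=\partial_{a\otimes h}\log m .
\]

\begin{lem}\label{mean}
We have $\lambda=2\tr T$. The $k$-dimensional quaternionic subspaces through a point all have zero mean curvature at that point if and only if
\begin{equation}\label{min}
\sum_{r=1}^kS(\eta;e_r,f_r)=0
\end{equation}
for every $h\in\C^2$, every symplectic family $(e_r,f_r)_{r\leq k}$, and every $\eta\in E$ which is $\omega$-orthogonal to this family.
\end{lem}

\begin{proof}
Consider an affine quaternionic subspace with direction $F$. Let $(u_i)$ be a $g$-orthonormal real basis of $F$ at the given point, and let $\nu$ be a normal vector. By the formula for the Christoffel symbols, the trace $\vec H$ of the second fundamental form satisfies
\[
g(\vec H,\nu)=\sum_i(\partial_{u_i}g)(u_i,\nu)-\frac12\sum_i(\partial_\nu g)(u_i,u_i).
\]
Let $(e_r,f_r)$ be a symplectic basis of $F$, and write $a^0=(a,0)$, $a^1=(0,a)$. By \eqref{omega},
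\[
\sum_iu_i\otimes u_i=2\sum_r\big(e_r^0\otimes f_r^1+f_r^1\otimes e_r^0-f_r^0\otimes e_r^1-e_r^1\otimes f_r^0\big).
\]
For $\nu=\eta\otimes h$ this gives
\begin{align*}
\sum_i(\partial_{u_i}g)(u_i,\nu)&=-\sum_r\big(T(e_r;f_r,\eta)+T(f_r;\eta,e_r)\big),\\
\frac12\sum_i(\partial_\nu g)(u_i,u_i)&=2\sum_rT(\eta;e_r,f_r).
\end{align*}
The second formula holds for any $\eta$, and for $F=E$ it reads $\lambda=2\tr T$. The complexified normal space is spanned by the vectors $\eta\otimes h$ with $\eta$ in the $\omega$-orthogonal complement $F^\perp$. For such vectors we obtain
\[
g(\vec H,\eta\otimes h)=-\sum_rS(\eta;e_r,f_r).
\]
So minimality is equivalent to \eqref{min} for the families which span a $J$-invariant subspace.

The left hand side of \eqref{min} defines a holomorphic section of the bundle $(F^\perp)^*$ over the set of all complex subspaces $F$ of dimension $2k$ on which $\omega$ is nondegenerate. This is a connected open subset of the complex Grassmannian. The $J$-invariant subspaces form a totally real submanifold of maximal dimension in it. If the section vanishes on them, it vanishes identically.
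\end{proof}

\begin{thm}\label{lines}
Suppose that $k=1$ or $k\leq n-2$. Let $g$ be a Hermitian metric on $\HP^n$ for which all projective subspaces of dimension $k$ are minimal. Then $g$ is a constant multiple of the pull-back of $g_0$ by a projective transformation.
\end{thm}

\begin{proof}
Fix a point of the chart and $h\in\C^2$. Let $\eta\neq0$, and let $a,b\in\eta^\perp$ satisfy $\omega(a,b)=1$. There is a symplectic basis with $e_1=a$, $f_1=b$ and $e_n=\eta$. By Lemma \ref{mean}, the sum of any $k$ of the numbers $S(\eta;e_r,f_r)$, $1\leq r\leq n-1$, is zero. The assumption on $k$ implies that all these numbers vanish. Hence the $2$-form $S(\eta;\cdot,\cdot)$ vanishes on $\eta^\perp$, that is
\[
\omega(\eta,\cdot)\wedge S(\eta;\cdot,\cdot)=0\quad\text{for all }\eta\in E .
\]
Since $\dim E\geq4$, the exactness of the Koszul complex provides $\theta\in E^*$ such that $S(\eta;\cdot,\cdot)=\omega(\eta,\cdot)\wedge\theta$. Equivalently, $S=\theta\wedge\omega-\theta\otimes\omega$. Therefore $4T^c=S^c=2\,\theta\wedge\omega$, and using \eqref{traces} we get
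\[
T=\tfrac12(S-\theta\otimes\omega),\qquad \lambda=-(n+1)\theta .
\]
It follows that $\hat\omega=m^{-1/(2n+2)}\omega$ satisfies $\partial_{\eta\otimes h}\hat\omega=\frac12\,\hat\omega(\eta,\cdot)\wedge\theta$.

Let $p$ be the bivector dual to $\hat\omega$, namely $p=\sum e_r\wedge f_r$ for an $\hat\omega$-symplectic basis. Differentiating the inverse of a matrix, we find
\begin{equation}\label{eqp}
\partial_{a\otimes h}\,p=a\wedge Y_h ,
\end{equation}
where $Y_h\in E$ is linear in $h$ and independent of $a$. Being a contraction of $dp$, it is a smooth function of the point.

We now write the compatibility conditions of \eqref{eqp}:
\[
a\wedge\partial_{b\otimes h'}Y_h=b\wedge\partial_{a\otimes h}Y_{h'} .
\]
They give $a\wedge b\wedge\partial_{b\otimes h'}Y_h=0$ for all $a$ and $b$, so $\partial_{b\otimes h'}Y_h=c(h',h)\,b$ for some scalar $c(h',h)$. Substituting back shows that $c$ is skew-symmetric. Commuting two derivatives of $Y_h$, we get
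\[
\big(\partial_{a\otimes h''}c(h',h)\big)\,b=\big(\partial_{b\otimes h'}c(h'',h)\big)\,a ,
\]
so $c$ is constant. We integrate and use that $p$ is real, that is, invariant under $a\wedge b\mapsto Ja\wedge Jb$. The result is
\[
p(x)=p_0+x\wedge JY+Y\wedge Jx+c\,x\wedge Jx ,
\]
with constants $p_0\in\Lambda^2E$, $Y\in E$ and $c\in\R$.

Real bivectors correspond to Hermitian quadratic forms on $V^*$. In this sense $p(x)$ is positive definite for every $x\in V$, while $a\wedge Ja$ is positive semidefinite and nonzero for $a\neq0$. Hence $c\geq0$. If $c=0$, then taking $x=-tY$ with $t\to+\infty$ shows that $Y=0$, so $p$ is constant.

Now $p$ determines $g$, because the volume density of the metric associated with $\hat\omega$ is $m^{1/(n+1)}$. If $p$ were constant, $g$ would be constant in the chart and would have infinite volume. Thus $c>0$.

Under an affine change of the chart, $p$ transforms as a bivector, up to a positive constant factor. After a translation we may assume $Y=0$. After a linear change we may assume that $p$ is a constant multiple of
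\[
\sum_r\epsilon_r\wedge J\epsilon_r+x\wedge Jx ,
\]
where $(\epsilon_r)$ is the standard basis of $\Hq^n$. So any two metrics satisfying the hypothesis agree on the chart, hence everywhere, up to a projective transformation and a constant factor. The metric $g_0$ is one of them, and the theorem follows.
\end{proof}

\section{Metrics on $\HP^n$ with minimal hyperplanes}\label{S.examples}

In this section $k=n-1$. We first solve the local problem, and then we single out the solutions which are defined on the whole projective space.

\begin{lem}\label{linear}
Let $g$ be a Hermitian metric on an open subset of $V$, and set $\kappa=m^{-1/(n+1)}\omega$. All quaternionic hyperplanes are minimal if and only if, for every $h\in\C^2$,
\begin{equation}\label{KY}
(\partial_{a\otimes h}\,\kappa)(b,c)\ \text{ is alternating in } a,b,c .
\end{equation}
\end{lem}

\begin{proof}
A symplectic family of $n-1$ pairs orthogonal to $\eta\neq0$ is the same thing as a symplectic basis of $\{\eta,\eta'\}^\perp$, for some $\eta'$ with $\omega(\eta,\eta')=1$. Moreover $S(\eta;\eta,\eta')=T(\eta;\eta,\eta')$. So \eqref{min} is equivalent to
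\[
T(\eta;\eta,\eta')=\tr S(\eta)\,\omega(\eta,\eta')\quad\text{for all }\eta,\eta'\in E .
\]
This says that $T-\theta\otimes\omega$ is alternating for $\theta=\tr S$. Condition \eqref{KY} says that $T-\theta\otimes\omega$ is alternating for $\theta=\lambda/(n+1)$.

Suppose that $T=\theta\otimes\omega+\tau$ for some $\theta\in E^*$ and $\tau\in\Lambda^3E^*$. Then $S=\theta\otimes\omega+\theta\wedge\omega+4\tau$. By \eqref{traces} and Lemma \ref{mean},
\[
\tr S=(2n-1)\theta+4\tr\tau,\qquad\lambda=2n\theta+2\tr\tau .
\]
Hence $\tr S-\theta=2\big(\lambda-(n+1)\theta\big)$, and the two conditions are equivalent.
\end{proof}

Equation \eqref{KY} resembles the equation of Killing--Yano forms on Euclidean space, and it is integrated in the same way. Let $U$ be $\Hq^{n+1}=\Hq\oplus E$, seen as a complex vector space with its antilinear map $J$. A form $\beta\in\Lambda^4U^*$ is \emph{real} if $\beta(Ju_1,\dots,Ju_4)=\overline{\beta(u_1,\dots,u_4)}$. For $x\in V$ we write $\tilde x=(1,x)\in U$.

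\begin{lem}\label{solutions}
On a connected open subset of $V$, the solutions of \eqref{KY} are the functions
\begin{equation}\label{kappa}
\kappa_x(b,c)=\beta(\tilde x,J\tilde x,b,c),\qquad\beta\in\Lambda^4U^* .
\end{equation}
The form $\beta$ is determined by $\kappa$, and it is real if and only if $\kappa$ is real.
\end{lem}

\begin{proof}
The derivatives of \eqref{kappa} in the directions $(a,0)$ and $(0,a)$ are $\beta(a,J\tilde x,b,c)$ and $\beta(\tilde x,a,b,c)$. So \eqref{KY} holds.

Conversely, let $\kappa$ be a solution. Since derivatives commute, the expression
\[
(\partial_{a_1\otimes h_1}\cdots\partial_{a_l\otimes h_l}\,\kappa)(b,c)
\]
changes sign when $b$ is exchanged with $c$ or with any $a_i$. It is therefore alternating in $a_1,\dots,a_l,b,c$. It is also symmetric in the pairs $(a_i,h_i)$, so it is alternating in $h_1,\dots,h_l\in\C^2$. In particular it vanishes for $l=3$. Thus $\kappa$ is a polynomial, and its Taylor expansion at the origin has the form
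\[
\kappa_x(b,c)=\kappa_0(b,c)+\tau_0(x,b,c)+\tau_1(Jx,b,c)+\gamma(x,Jx,b,c),
\]
with $\kappa_0\in\Lambda^2E^*$, $\tau_0,\tau_1\in\Lambda^3E^*$ and $\gamma\in\Lambda^4E^*$. These are the four components of a unique $4$-form $\beta$ on $\C^2\oplus E$ satisfying \eqref{kappa}.

Finally, the form $\overline{\beta(J\cdot,J\cdot,J\cdot,J\cdot)}$ corresponds to the solution $\overline{\kappa(J\cdot,J\cdot)}$. By uniqueness, this proves the last assertion.
\end{proof}

Let $\beta$ be a real $4$-form. If $z\in U$ is a unit vector and $X$ is the initial velocity of the curve $t\mapsto[z+tv]$, we set
\[
q_\beta(X,X)=\beta(z,Jz,v,Jv).
\]
This number is real, and it depends only on $v$ modulo $z\Hq$. It does not change when $z$ or $v$ is multiplied by a unit quaternion. So $q_\beta$ is a well defined field of Hermitian quadratic forms on $\HP^n$.

We denote by $\cC$ the set of real $4$-forms $\beta$ such that $q_\beta$ is positive definite everywhere. It is an open convex cone in a real vector space of dimension $\binom{2n+2}{4}$. For $\beta\in\cC$ we define the metric
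\begin{equation}\label{gbeta}
g_\beta=\left(\frac{\vol_{q_\beta}}{\vol_{g_0}}\right)^{-1/(n-1)}q_\beta .
\end{equation}
Taking volume forms on both sides, we see that this is equivalent to
\begin{equation}\label{inverse}
q_\beta=\left(\frac{\vol_{g_\beta}}{\vol_{g_0}}\right)^{-1/(n+1)}g_\beta .
\end{equation}

\begin{prop}\label{examples}
For every $\beta\in\cC$, the metric $g_\beta$ is real analytic and Hermitian, and all its hyperplanes are minimal. For $A\in\GL(n+1,\Hq)$ we have
\begin{equation}\label{equiv}
g_{A^*\beta}=({\det}_\R A)^{-1/(n-1)}\,A^*g_\beta .
\end{equation}
\end{prop}

\begin{proof}
In the chart we have $q_\beta(v,v)=D^{-2}\beta(\tilde x,J\tilde x,v,Jv)$. By \eqref{vol0} and \eqref{inverse}, the function $\kappa$ associated with $g_\beta$ is therefore \eqref{kappa}. Lemmas \ref{linear} and \ref{solutions} show that the hyperplanes are minimal in the chart. By continuity, all hyperplanes are minimal everywhere.

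Set $\rho([z])=|Az|/|z|$. Then $q_{A^*\beta}=\rho^4A^*q_\beta$. Polar coordinates in $U$ give $A^*\vol_{g_0}=({\det}_\R A)\,\rho^{-4n-4}\vol_{g_0}$. Hence
\[
\frac{\vol_{q_{A^*\beta}}}{\vol_{g_0}}=({\det}_\R A)\,\rho^{4n-4}\,A^*\!\left(\frac{\vol_{q_\beta}}{\vol_{g_0}}\right),
\]
and \eqref{equiv} follows from \eqref{gbeta}.
\end{proof}

\begin{rem}\label{diagonal}
For $0\leq r\leq n$, let $\varpi_r$ be the complex $2$-form on $U$ defined by $\varpi_r(z,Jz)=|z_r|^2$. Set $\varpi=\sum_r\varpi_r$ and
\[
\beta_0=\tfrac12\,\varpi\wedge\varpi=\sum_{r<s}\varpi_r\wedge\varpi_s .
\]
If $v$ is orthogonal to $z\Hq$, then $\beta_0(z,Jz,v,Jv)=|z|^2|v|^2$. So $q_{\beta_0}=g_{\beta_0}=g_0$. The same computation in $\Hq^2$ shows that $(\varpi_r\wedge\varpi_s)(z,Jz,v,Jv)\geq0$ for all $z$ and $v$. Consequently $\cC$ contains all the forms
\begin{equation}\label{crs}
\sum_{r<s}c_{rs}\,\varpi_r\wedge\varpi_s,\qquad c_{rs}>0 .
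\end{equation}
\end{rem}

\section{Uniqueness of the metrics with minimal hyperplanes}\label{S.uniqueness}

To compare the metrics $g_\beta$ with one another, we need an intrinsic description of their hyperplanes. It is provided by a calibration in the sense of \cite{HL}.

Let $g$ be a Hermitian metric. Let $\alpha_1,\alpha_2,\alpha_3$ be its fundamental $2$-forms for three anticommuting local complex structures which span the quaternionic structure. The Kraines form \cite{Kr} and its Hodge dual,
\[
\Theta_g=\tfrac16(\alpha_1^2+\alpha_2^2+\alpha_3^2),\qquad\Phi_g=*\,\Theta_g ,
\]
are globally defined. Apply Wirtinger's inequality to each $\alpha_a^2/2$. It shows that $\Theta_g\leq1$ on oriented $4$-planes, with equality exactly on the positively oriented quaternionic lines (see \cite{Ber}). Hence $\Phi_g\leq1$ on oriented planes of codimension four, with equality exactly on the positively oriented quaternionic hyperplanes.

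\begin{prop}\label{calibration}
All hyperplanes are minimal for a Hermitian metric $g$ if and only if $d\Phi_g=0$. On $\HP^n$ they then minimize volume in their homology class.
\end{prop}

\begin{proof}
If $\Phi_g$ is closed, it calibrates the hyperplanes. This gives the ``if'' part and the last assertion.

Suppose that the hyperplanes are minimal. Let $W_t$ be a compactly supported variation of a piece of hyperplane $W$, with velocity $\nu$. The function $\Vol(W_t)-\int_{W_t}\Phi_g$ has a minimum at $t=0$, and $\Vol(W_t)$ is stationary there. Hence $\int_W\iota_\nu d\Phi_g=0$ for every $\nu$. So the $3$-form $\delta=*\,d\Phi_g$ vanishes on the normal spaces of $W$. Since $W$ is arbitrary, $\delta$ vanishes on every quaternionic line of every tangent space.

Fix a point, which we take as the origin of the chart. As in the proof of Lemma \ref{mean}, $\delta$ vanishes on $F\otimes\C^2$ for every complex $2$-plane $F\subset E$. Under $\GL(E)\times\mathrm{SL}(2,\C)$, the space of $3$-forms has two irreducible components:
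\[
\Lambda^3(E\otimes\C^2)^*=\big(\Lambda^3E^*\otimes S^3\C^2\big)\oplus\big(\mathbb S_{(2,1)}E^*\otimes\C^2\big).
\]
The forms vanishing on all the spaces $F\otimes\C^2$ make up a proper invariant subspace. It contains the first component, since $\Lambda^3F=0$, so it equals the first component. Thus $\delta$ lies in the first component.

On the other hand, once the value of $g$ at the origin is fixed, $\delta$ is a linear function of the first derivatives of $\omega$. This function is equivariant under right multiplication by unit quaternions. The first derivatives lie in $E^*\otimes\C^2\otimes\Lambda^2E^*$, which is a sum of copies of the $\mathrm{SU}(2)$-module $\C^2$. Therefore $\delta$ also lies in the second component, and $\delta=0$.
\end{proof}

The classification reads as follows.

\begin{thm}\label{main}
The map $\beta\mapsto g_\beta$ is a bijection from $\cC$ onto the set of Hermitian metrics on $\HP^n$ for which all hyperplanes are minimal.

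Two metrics $g_\beta$ and $g_{\beta'}$ are isometric up to a constant factor if and only if $\beta$ and $\beta'$ lie in the same orbit of $\GL(n+1,\Hq)$. In particular each homothety class has codimension at least $\binom{2n+2}{4}-4(n+1)^2$ in $\cC$, and for $n\geq3$ there are uncountably many classes.
\end{thm}

\begin{proof}
Let $g$ be a Hermitian metric with minimal hyperplanes. By Lemmas \ref{linear} and \ref{solutions}, its function $\kappa$ is given by \eqref{kappa} for a unique real form $\beta$. In view of \eqref{vol0}, this means that
\[
q_\beta=(\vol_g/\vol_{g_0})^{-1/(n+1)}g
\]
in the chart. Both sides are continuous on $\HP^n$, so they agree everywhere. Hence $\beta\in\cC$ and $g=g_\beta$. Together with Proposition \ref{examples}, this proves the first assertion.

By \eqref{equiv}, forms in the same orbit give homothetic metrics. Conversely, let $f:(\HP^n,g_\beta)\to(\HP^n,g_{\beta'})$ be a homothety, and let $W$ be a hyperplane. The class of $W$ generates $H_{4n-4}(\HP^n;\mathbb Z)$. So $f(W)$, suitably oriented, is homologous to a hyperplane. By Proposition \ref{calibration} applied to $g_\beta$, it minimizes the $g_{\beta'}$-volume in this class. It is therefore calibrated by $\Phi_{g_{\beta'}}$, and its tangent spaces are quaternionic.

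A submanifold of a quaternionic K\"ahler manifold whose tangent spaces are quaternionic is totally geodesic \cite{Gr}. Applying this to $g_0$, we conclude that $f(W)$ is a hyperplane. The same holds for $f^{-1}$, so $f$ is a collineation. All automorphisms of the skew field $\Hq$ are inner. By the fundamental theorem of projective geometry, $f$ is therefore induced by some $A\in\GL(n+1,\Hq)$.

Multiplying $A$ by a positive number and using \eqref{equiv}, we can arrange that $g_\beta=g_{A^*\beta'}$. Then $\beta=A^*\beta'$. The last assertion follows because $\dim\GL(n+1,\Hq)=4(n+1)^2$.
\end{proof}

\begin{rem}
The metrics homothetic to $g_0$ correspond to the forms $\frac12\sigma\wedge\sigma$, where $\sigma$ is a real $2$-form on $U$ with $\sigma(z,Jz)>0$ for $z\neq0$. Such a $\sigma$ is unique. Indeed, if $\sigma'$ is another one, then $(\sigma-\sigma')\wedge(\sigma+\sigma')=0$, and multiplication by a nondegenerate $2$-form is injective on $2$-forms in dimension at least six.

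The form \eqref{crs} is invariant under the diagonal subgroup $\mathrm{Sp}(1)^{n+1}$. If it equals $\frac12\sigma\wedge\sigma$, then $\sigma$ is invariant as well, so $\sigma=\sum a_r\varpi_r$ and $c_{rs}=a_ra_s$. Hence any choice with $c_{01}c_{23}\neq c_{02}c_{13}$ gives an explicit metric with minimal hyperplanes which is not homothetic to $g_0$.
\end{rem}

\begin{rem}\label{nonhermitian}
Without the Hermitian hypothesis, the local problem has infinitely many parameters. Indeed, the affine quaternionic subspaces of $\Hq^n=\C^{2n}$ are complex, so they are minimal for every K\"ahler metric. We do not know whether there are non-Hermitian solutions defined on the whole of $\HP^n$.
\end{rem}

\section{Metrics with minimal lines on the Cayley plane}\label{S.cayley}

We recall some standard facts, for which we refer to \cite[Chapter 1]{Sa}, \cite{Har} and \cite{HSV}. The complement of a line in $\OP$ is an affine plane $\Oc^2=\R^{16}$. The other lines appear in it as the translates of the subspaces $\{(a,ca):a\in\Oc\}$, $c\in\Oc$, and of $\{0\}\times\Oc$. An affine automorphism of $\R^{16}$ which permutes these lines extends to a collineation of $\OP$, and collineations are diffeomorphisms. In this chart $g_0$ has the description given in section \ref{S.nonexistence}, with $x\Hq$ replaced by the line through $0$ and $x$. Its lines are totally geodesic.

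For $u=(t,w)\in\R\oplus\Oc=\R^9$ we set
\[
P_u(a,b)=(ta+\bar wb,\ wa-tb).
\]
The operators $P_u$ are symmetric, they satisfy $P_u^2=|u|^2$, and they act irreducibly on $\R^{16}$. The lines through the origin are the spaces $\ker(P_u-1)$ with $|u|=1$. We denote by $P_0,\dots,P_8$ the operators associated with an orthonormal basis of $\R^9$, and we set
\[
\cV=\mathrm{span}\{1,P_0,\dots,P_8\}.
\]

Write a metric as $g=\langle B\,\cdot,\cdot\rangle$. The symmetric matrices whose quadratic form is conformal to the Euclidean one on each line form a proper $\mathrm{Spin}(9)$-invariant subspace, which contains $\cV$. The orthogonal complement of $\cV$ in the symmetric matrices is irreducible, of dimension $126$. So this subspace is $\cV$. The matrix of $g_0$ lies in $\cV$, and hence $g$ is Hermitian if and only if $B$ takes its values in $\cV$.

The space $\cV$ is closed under $(M,M')\mapsto MM'+M'M$. It therefore contains the inverse and the square root of each of its positive definite elements $C$, and it is invariant under $M\mapsto CMC$. The lines through the origin are the images of the nonzero singular elements of $\cV$, so such a $C$ permutes the lines.

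The map $M\mapsto CMC$ is self-adjoint for the trace form, so it commutes with the orthogonal projection onto $\cV$. Up to a constant factor, the projection of $XY^t+YX^t$ is
\[
Q(X,Y)=\langle X,Y\rangle+\sum_{i=0}^8\langle P_iX,Y\rangle P_i .
\]
Consequently
\begin{equation}\label{Q}
Q(CX,CY)=C\,Q(X,Y)\,C .
\end{equation}

\begin{thm}\label{cayley}
Let $g$ be a Hermitian metric on $\OP$ for which all lines are minimal. Then $g$ is a constant multiple of the pull-back of $g_0$ by a collineation.
\end{thm}

\begin{proof}
Set $p=(\det B)^{1/24}B^{-1}$. This function takes its values in $\cV$. It determines $B$, because $\det p=(\det B)^{-1/3}$.

\medskip
\textbf{Claim.} There is a vector field $Y$ such that $\partial_Xp=Q(X,Y)$ for every $X\in\R^{16}$.

\medskip
The change of coordinates $x=Cx'$, with $C\in\cV$ positive definite, replaces $B$ by $CBC$ and $p$ by a constant multiple of $C^{-1}pC^{-1}$. By \eqref{Q}, it is enough to prove the claim at a point where $B=1$. At this point write
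\[
\partial_XB=\langle a,X\rangle+\sum_i\langle b_i,X\rangle P_i ,
\]
and set $b_u=\sum_iu_ib_i$ and $s=\sum_iP_ib_i$.

Let $W=\ker(P_u-1)$, with an orthonormal basis $(e_l)$, and let $\nu\in W^\perp=\ker(P_u+1)$. We may choose the basis of $\R^9$ so that $P_u=P_0$. For $i\geq1$ the operator $P_i$ exchanges $W$ and $W^\perp$. Hence
\begin{align*}
\sum_l\langle(\partial_{e_l}B)e_l,\nu\rangle&=\sum_{i\geq1}\langle b_i,P_i\nu\rangle=\langle s+b_u,\nu\rangle,\\
\frac12\sum_l\langle(\partial_\nu B)e_l,e_l\rangle&=4\langle a+b_u,\nu\rangle .
\end{align*}
Minimality says that these two quantities are equal. With $Y=(s-4a)/3$, this reads
\[
(1-P_u)(Y-b_u)=0 .
\]
Replacing $u$ by $-u$ gives $(1+P_u)(Y+b_u)=0$. Adding the two equations, we get $b_u=-P_uY$. Thus $s=-9Y$ and $a=-3Y$.

It follows that $\partial_X\log\det B=-48\langle X,Y\rangle$, and so
\[
\partial_Xp=-2\langle X,Y\rangle+3\langle X,Y\rangle+\sum_i\langle P_iY,X\rangle P_i=Q(X,Y).
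\]
The claim is proved.

\medskip
Write $p=\varphi+\sum_i\varphi_iP_i$. The claim says that $\nabla\varphi=Y$ and $\nabla\varphi_i=P_iY$, the gradients being Euclidean. If $M$ is the Hessian of $\varphi$, then each $P_iM$ is a Hessian, hence symmetric. So $M$ commutes with all the $P_i$, and by irreducibility it is a multiple of the identity at each point. By the symmetry of third derivatives this multiple is a constant, which we call $2c$. Therefore
\[
p(x)=p_0+Q(x,Y_0)+c\,Q(x,x),
\]
with constants $p_0\in\cV$ and $Y_0\in\R^{16}$.

The function $\varphi=\frac1{16}\tr p$ is positive on $\R^{16}$, so $c\geq0$. If $c=0$, then $Y_0=0$ for the same reason. In that case $g$ is constant in the chart and has infinite volume, which is impossible. Hence $c>0$.

After a translation we may assume $Y_0=0$. By \eqref{Q}, the change of coordinates $x=Cx'$ with $C=(p_0/c)^{1/2}$ turns $p$ into a constant multiple of $1+Q(x,x)$. So any two metrics satisfying the hypothesis agree up to a collineation and a constant factor. Since $g_0$ is one of them, the proof is complete.
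\end{proof}

\section{An application}\label{S.application}

For a metric $g$ on $\HP^n$, let $\sys(g)$ be the infimum of the volumes of the integral $(4n-4)$-cycles which are not homologous to zero. The systolic ratio
\[
\mathcal R(g)=\frac{\sys(g)^n}{\Vol(g)^{n-1}}
\]
is scale invariant. The question whether symmetric metrics are optimal for ratios of this kind goes back to Berger \cite{Ber}. See \cite{BKSW} for the stable $4$-systole of $\HP^2$, and \cite{Ju} for the use of balanced metrics in codimension two on $\mathbb{CP}^n$.

\begin{thm}\label{systole}
Let $n\geq3$. There is a real analytic path $g_t$ of Hermitian metrics on $\HP^n$, passing through the symmetric metric at $t=0$, such that $\mathcal R(g_t)>\mathcal R(g_0)$ for all small $t\neq0$.
\end{thm}

\begin{proof}
Consider first any metric $g=g_\beta$. By Proposition \ref{calibration}, $\sys(g)=\int_W\Phi_g$ for any hyperplane $W$. The form $\Theta_{g_0}$ is closed, and its class is a positive multiple of the Poincar\'e dual of $W$. So, with a constant $c_n>0$,
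\[
\sys(g)=c_n\int_{\HP^n}\Theta_{g_0}\wedge\Phi_g=c_n\int_{\HP^n}\langle\Theta_{g_0},\Theta_g\rangle_g\,\vol_g .
\]

Each tangent space splits into $n$ quaternionic lines $L_r$, orthogonal for both metrics, with $g_0=\lambda_rg$ on $L_r$. Let $v_r$ and $\alpha_{a,r}$ be the volume form and the fundamental $2$-forms of $g$ on $L_r$. Then
\[
\Theta_{g_0}=\sum_r\lambda_r^2v_r+\frac13\sum_{r<s}\lambda_r\lambda_s\sum_{a=1}^3\alpha_{a,r}\wedge\alpha_{a,s},
\]
and $\Theta_g$ is given by the same formula with all $\lambda_r=1$. Therefore
\[
\langle\Theta_{g_0},\Theta_g\rangle_g=\sum_r\lambda_r^2+\frac43\sum_{r<s}\lambda_r\lambda_s .
\]

Set $u=\vol_g/\vol_{g_0}=\prod_r\lambda_r^{-2}$ and $\ell_r=u^{1/(2n)}\lambda_r$. The product of the $\ell_r$ is $1$, so their arithmetic mean $\bar\ell$ is at least $1$. With $N=n(2n+1)/3$ we have
\[
\langle\Theta_{g_0},\Theta_g\rangle_g=u^{-1/n}\Big(N\bar\ell^{\,2}+\frac13\sum_r(\ell_r-\bar\ell)^2\Big).
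\]
Denoting by $\mathrm{Av}$ the average over $\HP^n$ with respect to $\vol_{g_0}$, we obtain
\begin{equation}\label{ineq}
\frac{\sys(g)}{\sys(g_0)}\geq
\mathrm{Av}\Big[u^{1-1/n}\Big(1+\frac1{3N}\sum_r(\ell_r-\bar\ell)^2\Big)\Big],
\qquad \frac{\Vol(g)}{\Vol(g_0)}=\mathrm{Av}[u].
\end{equation}

With the notation of Remark \ref{diagonal}, we now take
\[
\gamma=(\varpi_0-\varpi_1)\wedge(\varpi_2-\varpi_3),\qquad g_t=g_{\beta_0+t\gamma},\qquad|t|<1 .
\]
The bivector $\sum_{r=0}^ne_r\wedge Je_r$ is the same for all quaternionic orthonormal bases $(e_r)$ of $U$. Using the standard basis, we see that its contraction with $\gamma$ is zero. Using a basis with $e_0=z$, we deduce that $q_\gamma$ is trace free with respect to $g_0$ at every point $[z]$.

Let $\gamma_1,\dots,\gamma_n$ be the eigenvalues of $q_\gamma$ with respect to $g_0$, one for each quaternionic line of a diagonalizing decomposition. By Lemma \ref{solutions} they do not all vanish identically. Since $q_{\beta_0+t\gamma}=g_0+tq_\gamma$ and $\sum_r\gamma_r=0$, we have, uniformly on $\HP^n$,
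\[
u=1+O(t^2),\qquad \ell_r-\bar\ell=-t\gamma_r+O(t^2).
\]
The first estimate gives $\mathrm{Av}[u^{1-1/n}]=\mathrm{Av}[u]^{1-1/n}+O(t^4)$. So \eqref{ineq} yields
\[
\left(\frac{\mathcal R(g_t)}{\mathcal R(g_0)}\right)^{1/n}\geq1+\frac{t^2}{3N}\,\mathrm{Av}\Big[\sum_r\gamma_r^2\Big]+O(|t|^3),
\]
which is larger than $1$ for small $t\neq0$.
\end{proof}

\end{document}
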